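\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tB}{\tilde{\mathcal{B}}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gap}{\hat{\delta}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Riesz continuity for non-local boundary conditions]
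{Riesz continuity of Dirac operators under perturbations of non-local boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Dirac operator on a complete manifold with smooth compact boundary, we bound the Riesz distance between two self-adjoint elliptic realisations, from above and from below, by the $L^2$ gap between their boundary conditions. These conditions may be non-local and need not be smooth. This solves a problem of Lesch. The constant in the lower bound is optimal, the Lipschitz constant of the functional calculus is determined up to absolute factors, and ellipticity is shown to be necessary. We also prove the general perturbation theorem of Bandara and Ros\'en without its hypotheses of locality, equal domains and second-order regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the size of
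\[
\|F(D)-F(\tD)\|_{L^2\to L^2},\qquad F(\lambda)=\frac{\lambda}{\sqrt{1+\lambda^2}},
\]
the Riesz distance between two self-adjoint elliptic first-order operators on a manifold $M$ with compact boundary $\Sigma$. When there is no boundary, Bandara, McIntosh and Ros\'en \cite{BMR} estimated it by the $L^\infty$ norms of the coefficients of $D-\tD$. Bandara and Ros\'en \cite{BR} extended this to \emph{local} boundary conditions. For the Atiyah--Singer Dirac operator with conditions given by smooth subbundles $\mathcal E,\tilde{\mathcal E}$ over $\Sigma$, they obtained the bound $C\sup_\Sigma|\pi_{\mathcal E}-\pi_{\tilde{\mathcal E}}|$. Their constant depends on the derivatives of the two projections, on ellipticity constants of orders one and two, and on curvature and injectivity radius throughout $M$.

Here a boundary condition is an arbitrary Lagrangian subspace $\B$ of $L^2(\Sigma)$. It is called elliptic if it makes a positive angle with the Cauchy data of $\ker(D-i)$. For any two elliptic conditions we prove that
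\begin{equation}\label{eq:intro}
2\,\|\pi_\B-\pi_{\tB}\|\ \le\ \|F(D_\B)-F(D_{\tB})\|\ \le\ C\sqrt{\kappa(\B)\kappa(\tB)}\;\|\pi_\B-\pi_{\tB}\|.
\end{equation}
The projections are measured in the operator norm of $L^2(\Sigma)$, the constant $C$ is absolute, and $\kappa(\B)<\infty$ is the best constant in a trace inequality on the domain of $D_\B$. Neither smoothness of $\B$ nor any curvature bound is assumed. At a non-elliptic condition, continuity fails even in the graph topology.

Such estimates matter for the spectral flow, because the Riesz topology allows the $K$-theory of bounded Fredholm operators to be used for unbounded ones. Boo\ss-Bavnbek, Lesch and Phillips \cite{BLP} showed that $P\mapsto D_P$ is \emph{graph} continuous on well-posed pseudo-differential projections, and Boo\ss-Bavnbek, Lesch and Zhu \cite{BLZ} treated general elliptic operators. Lesch \cite[Introduction]{Lesch} asked whether this map is Riesz continuous. The local case was settled in \cite{BR}, where the non-local case was left open. Prokhorova \cite{Pr} has since shown that, under mild assumptions, graph continuous families become Riesz continuous after conjugation by suitable unitaries, which does not decide the question. To our knowledge it has remained open. By \eqref{eq:intro} the answer is yes, and the Riesz topology on these realisations is exactly the norm topology on the projections.

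Behind this lies a strengthening of the main theorem of \cite{BR}. We work with the form
\begin{equation}\label{eq:T}
T(u,v)=\ip{Du,v}-\ip{u,\tD v},\qquad u\in\dom D,\ v\in\dom\tD,
\end{equation}
so the two domains never have to be identified. Suppose that $u$ and $v$ are spectrally localised at frequencies $2^j$ and $2^k$. A change of boundary condition contributes $O(2^{(j+k)/2})$ to $T(u,v)$, while divided differences of $F$ are $O(2^{-\max(j,k)})$. Schur's test then sums the pieces. This step is in the spirit of double operator integrals \cite{BS} and of Weiss's admissibility criterion for normal semigroups \cite{We}.

A change of the leading coefficients leaves over a paraproduct. As in \cite{AKM,BMR,BR}, we estimate it by principal part approximation and a Carleson measure argument. The off-diagonal estimates of \cite{BR} require a local boundary condition. We replace them by finite propagation speed in the interior, using band-limited symbols as in \cite{CGT,AMM}, and we control the remaining boundary layer by the trace inequality. Since $D$ and $\tD$ enter symmetrically, the Riesz--Weitzenb\"ock condition of \cite{BMR,BR} is not needed.

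The general theorem is stated in \S\ref{sec:setup}. In \S\ref{sec:dirac} we prove \eqref{eq:intro} and its sharpness, and we let the operator and the boundary condition vary together. The proof of the general theorem occupies \S\ref{sec:harm}, which does not depend on \S\ref{sec:dirac}.

\section{Setup and statement of the main theorem}\label{sec:setup}

\subsection{Manifolds, bundles and symbols}
Let $M$ be a smooth connected Riemannian manifold, complete as a metric space, with smooth compact boundary $\Sigma$, possibly empty. Write $\rho$ for the distance, $\mu$ for the volume, and $\Sigma_t=\{x:\rho(x,\Sigma)<t\}$. Let $V$ be a smooth Hermitian bundle of finite rank, with fibre metric $(\cdot,\cdot)$ and compatible connection $\nabla$. Inner products are linear in the first variable, and an unmarked norm of a section is its $L^2$ norm. We put $H^1=\{u\in L^2(V):\nabla u\in L^2\}$ and denote the boundary trace by $R$. The fundamental theorem of calculus in a collar gives a constant $c_\Sigma$ with
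\begin{equation}\label{eq:trace}
\|Ru\|^2+t^{-1}\|u\|_{L^2(\Sigma_t)}^2\le c_\Sigma\|u\|\,\|u\|_{H^1},\qquad u\in H^1,\ t>0.
\end{equation}

Our symbols are the functions $f\in C^2(\R)$ with
\[
\|f\|_\cM=\max_{0\le m\le2}\ \sup_{\lambda\in\R}\ (1+|\lambda|)^m|f^{(m)}(\lambda)|<\infty .
\]
They include $F$. By Cauchy's estimates they also include the symbols of \cite{BR}, which are bounded and holomorphic on $\{x+iy:y^2<x^2\tan^2\omega+\sigma^2\}$, and for these $\|f\|_\cM\lesssim_{\omega,\sigma}\|f\|_\infty$.

\subsection{Main theorem}
Let $D$ and $\tD$ be self-adjoint operators in $L^2(V)$. We make the following assumptions, with constants $c\ge1$ and $0<r_0\le1$.
\begin{enumerate}[(H1)]
\item $\mu(B(x,2r))\le c\,\mu(B(x,r))$ for all $x\in M$ and $r\le r_0$.
\item $\|\phi-\phi_B\|_{L^2(B)}\le cr\|\phi\|_{H^1(B)}$ for $\phi\in H^1(M)$ and $B=B(x,r)$, whenever $r\le r_0$ and $\rho(x,\Sigma)\ge2r$. Here $\phi_B$ is the mean over $B$.
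\item There are at most $c$ Lipschitz sections $s_l$ of $V$ such that $|s_l|+|\nabla s_l|\le c$ and $|\xi|^2\le c\sum_l|(\xi,s_l)|^2$ for all $\xi\in V$.
\item The domain of $D$ lies in $H^1$ and contains every $H^1$ section with compact support in $M\setminus\Sigma$. On it, $c^{-1}\|u\|_{H^1}\le\|u\|+\|Du\|\le c\|u\|_{H^1}$. The same holds for $\tD$.
\item $|[D,\eta]u|\le c|\nabla\eta||u|$ almost everywhere, for $u\in\dom D$ and Lipschitz functions $\eta$ with compact support in $M\setminus\Sigma$. The same holds for $\tD$.
\end{enumerate}
The first three hold on every compact manifold.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H5)}. Suppose that the form \eqref{eq:T} is given by
\begin{equation}\label{eq:structure}
T(u,v)=\ip{A_1\nabla u,v}+\ip{A_2u,\nabla v}+\ip{A_3u,v}+\ip{A_4Ru,Rv}_{L^2(\Sigma)},
\end{equation}
where $A_1,A_2,A_3$ are bounded measurable bundle maps and $A_4$ is any bounded operator on $L^2(V|_\Sigma)$. Put $\|A\|=\|A_1\|_\infty+\|A_2\|_\infty+\|A_3\|_\infty+\|A_4\|$. Then
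\[
\|f(D)-f(\tD)\|\le C\|f\|_\cM\|A\|,
\]
where $C$ depends only on $c$, $r_0$ and $c_\Sigma$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{BR}, whose hypotheses are labelled (A1)--(A9) and whose proof also uses the trace inequality. Indeed, (A2), (A3) and (A8) give (H1), (H2) and (H4), and (A7) gives (H5) by smooth approximation of $\eta$. To get (H3) from (A1) and (A5), cover $M$ by small balls centred on a maximal separated set, and cut off the frames of (A5) to the doubled balls. By (H1) the doubled balls split into boundedly many disjoint families, and we add up the cut-off frames within each family. Finally, if the domains agree and $\tD-D=A_1\nabla+\operatorname{div}A_2+A_3$ with $A_2$ Lipschitz, Stokes' theorem gives \eqref{eq:structure} up to signs, with $A_4$ the normal component of $A_2$ on $\Sigma$.

Locality of the boundary condition, equality of the domains, (A4), (A6) and the Riesz--Weitzenb\"ock condition (A9) have been dropped, and $f$ need not be holomorphic.
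\end{remark}

\section{Application to Dirac operators with general boundary conditions}\label{sec:dirac}

In this section $\Sigma\neq\emptyset$, and $D$ is a smooth, formally self-adjoint, elliptic first-order differential operator on $V$ with bounded principal symbol. The Atiyah--Singer Dirac operator of a complete spin manifold is an example. We do not assume (H1)--(H5).

Let $\sigma$ be the invertible skew-Hermitian endomorphism of $V|_\Sigma$ in Green's formula
\begin{equation}\label{eq:green}
\ip{Du,v}-\ip{u,Dv}=\omega(Ru,Rv),\qquad \omega(\phi,\psi)=\ip{\sigma\phi,\psi}_{L^2(\Sigma)}.
\end{equation}
Let $\cH$ be $L^2(V|_\Sigma)$ with the inner product $\ip{|\sigma|\phi,\psi}_{L^2(\Sigma)}$. From now on, norms and distances of boundary data refer to $\cH$. For operators of Dirac type $|\sigma|=1$, so this is the usual $L^2$ space. The operator $J=\sigma|\sigma|^{-1}$ is unitary, $J^2=-1$, and $\omega(\phi,\psi)=\ip{J\phi,\psi}_\cH$.

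A closed subspace $\B\subset\cH$ is \emph{Lagrangian} if $J\B=\B^\perp$. Equivalently, it is the graph of a unitary map $U:\cH_+\to\cH_-$, where $\cH_\pm=\ker(J\mp i)$. Its orthogonal projection is $\pi_\B=\frac12\left(\begin{smallmatrix}1&U^*\\U&1\end{smallmatrix}\right)$. We give the set of Lagrangians the metric
\begin{equation}\label{eq:gap}
\gap(\B,\tB)=\|\pi_\B-\pi_{\tB}\|=\tfrac12\|U-\tilde U\|.
\end{equation}

Let $\W$ consist of those $u\in L^2$ with $Du\in L^2$ for which there is an element $Ru\in\cH$, necessarily unique, such that \eqref{eq:green} holds for all $v\in C_c^\infty(V)$. Here the support of $v$ may meet $\Sigma$. With the norm $(\|u\|^2+\|Du\|^2+\|Ru\|^2)^{1/2}$, this is a Hilbert space. Let $D_\B$ be the restriction of $D$ to $\{u\in\W:Ru\in\B\}$, and put
\[
\cC=\{Rh:h\in\W,\ Dh=ih\}.
\]
Let $\varepsilon(\B)$ be the largest $\varepsilon\in[0,1]$ such that $\dist(\psi,\B)\ge\varepsilon\|\psi\|$ for all $\psi\in\cC$. We call a Lagrangian $\B$ \emph{elliptic} if $\varepsilon(\B)>0$. This is a form of the familiar Fredholm condition relative to the Cauchy data space; compare \cite{BF,BLZ}. Finally, let $\kappa(\B)$ be the best constant in
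\begin{equation}\label{eq:kappa}
\|Ru\|^2\le\kappa(\B)\big(\tau\|u\|^2+\tau^{-1}\|Du\|^2\big),\qquad u\in\dom D_\B,\ \tau\ge1.
\end{equation}

\begin{theorem}\label{thm:dirac}
Let $\B$ and $\tB$ be elliptic Lagrangians. Below, $C$ is an absolute constant, and $C_D$ depends only on $D$ and the metrics near $\Sigma$.
\begin{enumerate}[\rm(i)]
\item The operator $D_\B$ is self-adjoint and $\kappa(\B)\le C_D\,\varepsilon(\B)^{-2}$. Elliptic Lagrangians form an open set. Every self-adjoint realisation of $D$ whose domain consists of sections that are $H^1$ near $\Sigma$ is given by an elliptic Lagrangian.
\item $\|f(D_\B)-f(D_{\tB})\|\le C\sqrt{\kappa(\B)\kappa(\tB)}\;\|f\|_\cM\;\gap(\B,\tB)$.
\item $\|F(D_\B)-F(D_{\tB})-K\|\ge2\,\gap(\B,\tB)$ for every compact operator $K$.
\item The constant in {\rm(ii)} has the correct size:
\[
\tfrac14\kappa(\B)\le\limsup_{\B'\to\B}\ \sup_{\|f\|_\cM\le1}\frac{\|f(D_\B)-f(D_{\B'})\|}{\gap(\B,\B')}\le C\kappa(\B).
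\]
\item Let $\B_0$ be a Lagrangian which is not elliptic. Every neighbourhood of $\B_0$ contains Lagrangians $\B_1,\B_2$ such that
\[
\|(S_1+i)^{-1}-(S_2+i)^{-1}\|\ge1
\]
for any self-adjoint extensions $S_m$ of $D_{\B_m}$. If $\B_0$ is a limit of elliptic Lagrangians, then $\B_1$ and $\B_2$ can be chosen elliptic.
\end{enumerate}
\end{theorem}

The Riesz topology is finer than the graph topology \cite[Proposition 2.2]{Lesch}. Thus (v) shows that $\B\mapsto D_\B$ does not extend continuously, in either topology, to any boundary point of the elliptic set.

\begin{example}[Lesch's problem]
Let $M$ be compact and $D$ of Dirac type. Let $P$ be a pseudo-differential orthogonal projection for which $D_P$, with domain $\{u\in H^1:PRu=0\}$, is self-adjoint. Since $\ker P\cap H^{1/2}$ is dense in $\ker P$, Proposition \ref{prop:regular} shows that $D_P=D_\B$ with $\B=\ker P$ elliptic. Also $\gap(\ker P,\ker\tilde P)=\|P-\tilde P\|_{L^2\to L^2}$, and $\kappa$ is locally bounded by Lemma \ref{lem:stable}. Hence $P\mapsto F(D_P)$ is a locally bi-Lipschitz embedding. The theorem applies equally to the self-adjoint elliptic conditions of B\"ar and Ballmann \cite{BB}.
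\end{example}

\begin{example}[Local conditions]
For $\B=L^2(\mathcal E)$ and $\tB=L^2(\tilde{\mathcal E})$ we have $\gap(\B,\tB)=\|\pi_{\mathcal E}-\pi_{\tilde{\mathcal E}}\|_{L^\infty(\Sigma)}$. In the setting of \cite[Theorem 3.1]{BR}, the trace inequality bounds $\kappa$ in terms of the first-order ellipticity constant near $\Sigma$. So that estimate holds without the bounds on curvature, injectivity radius, Lipschitz norms and second-order ellipticity. Moreover, $\tilde{\mathcal E}$ may be any \emph{measurable} field of Lagrangian subspaces with $\gap(\B,\tB)<\varepsilon(\B)$.
\end{example}

Combining Theorems \ref{thm:main} and \ref{thm:dirac}, we obtain a Riesz counterpart of the joint graph continuity in \cite{BLP,BLZ}. If $\tD-D=a\nabla+b$, write $\|\tD-D\|_\infty=\|a\|_\infty+\|b\|_\infty$.

\begin{theorem}\label{thm:joint}
Let $M$ be compact, and let $\B$ be elliptic for $D$ with $\dom D_\B\subset H^1$. There are $\delta_0>0$ and $C$, depending on $(D,\B)$, with the following property. Let $\tD$ be a smooth formally self-adjoint first-order operator, and let $\tB$ be Lagrangian for $\tD$. Suppose that
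\[
\delta:=\|\tD-D\|_\infty+\gap(\B,\tB)\le\delta_0
\quad\text{and}\quad
\|\tilde\sigma-\sigma\|_{H^{1/2}\to H^{1/2}}\le\delta_0 .
\]
Then $\tB$ is elliptic for $\tD$, and $\|f(D_\B)-f(\tD_{\tB})\|\le C\|f\|_\cM\,\delta$.
\end{theorem}

No regularity is required of $\tB$ here. We do not prove a joint estimate at pairs $(D,\B)$ whose domain fails to lie in $H^1$.

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
The definition gives $|\varepsilon(\B)-\varepsilon(\tB)|\le\gap(\B,\tB)$, so ellipticity is an open condition. The rest of (i) is contained in Propositions \ref{prop:sa} and \ref{prop:regular}.

For (ii), let $u$ lie in the spectral subspace $E_j$ of $D_\B$, and $v$ in the spectral subspace $\tilde E_k$ of $D_{\tB}$, as defined in \S\ref{sec:reduction}. Taking $\tau=2^j$ in \eqref{eq:kappa} gives $\|Ru\|^2\le5\kappa(\B)2^j\|u\|^2$, and likewise for $v$. Green's formula holds on $\W$ by Lemma \ref{lem:density}, and $\omega$ vanishes on $\tB\times\tB$. Therefore
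\[
|T(u,v)|=|\omega((\pi_\B-\pi_{\tB})Ru,Rv)|\le5\sqrt{\kappa(\B)\kappa(\tB)}\;\gap(\B,\tB)\,2^{(j+k)/2}\|u\|\|v\|.
\]
Now apply the last assertion of Proposition \ref{prop:reduction}.

Part (iii) is proved in \S\ref{sec:lower}, and parts (iv) and (v) in \S\ref{sec:sharp}.
\end{proof}

\subsection{The domains of the operators}
Fix a compact collar $Z\cong[0,r]\times\Sigma$ with normal coordinate $x$. Parallel transport and multiplication by the square root of the volume density identify $L^2(V|_Z)$ unitarily with $L^2([0,r];L^2(V|_\Sigma))$. This identification does not change boundary values, and under it
\begin{equation}\label{eq:collar}
D=-\sigma_x\partial_x+A_x,\qquad\sigma_0=\sigma,
\end{equation}
where $A_x$ is a smooth family of first-order operators on $\Sigma$. We begin with the classical identity of weak and strong solutions; compare \cite{LP}.

\begin{lemma}\label{lem:density}
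The space $C_c^\infty(V)$ is dense in $\W$. Consequently \eqref{eq:green} holds for all $u,v\in\W$.
\end{lemma}

\begin{proof}
By completeness and boundedness of the symbol, cut-offs reduce the claim to compactly supported $u$. A partition of unity reduces it to a single chart. In an interior chart, $u\in H^1$ by ellipticity.

In a boundary chart, \eqref{eq:collar} gives $\partial_xu=\sigma_x^{-1}(A_xu-Du)$. Thus $u$ is continuous in $x$ with values in $H^{-1}$, and \eqref{eq:green} identifies $u(0)$ with $Ru$. Let $S_\eta$ be a mollifier in the tangential variables. The same equation shows that $S_\eta u\in H^1$, and its trace $S_\eta Ru$ tends to $Ru$ in $\cH$. By Friedrichs' commutator lemma, $[\sigma_x^{-1}A_x,S_\eta]u\to0$ in $L^2$. Hence $S_\eta u\to u$ in $\W$. Finally, compactly supported $H^1$ sections can be approximated by smooth ones.
\end{proof}

In particular, $D_\B$ is symmetric for every Lagrangian $\B$. We also have $|\omega(\phi,\phi)|\le2\dist(\phi,\B)\|\phi\|$. Taking the imaginary part of $\ip{(D\mp i\tau)u,u}$ therefore gives
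\begin{equation}\label{eq:energy}
\tau\|u\|^2\le\|(D\mp i\tau)u\|\|u\|+\dist(Ru,\B)\|Ru\|,\qquad u\in\W,\ \tau>0.
\end{equation}

Let $D_{\min}$ be the closure of $D$ on smooth sections with compact support in $M\setminus\Sigma$, and let $D_{\max}=D_{\min}^*$.

\begin{lemma}\label{lem:bergman}
Let $u\in\W$, and let $h$ be its $L^2$-orthogonal projection onto $\ker(D_{\max}\mp i)$. Then $h\in\W$ and
\[
\|R(u-h)\|^2\le C_0\|u\|\,\|(D\mp i)u\|,
\]
where $C_0$ depends only on $D$ and the metrics near $\Sigma$.
\end{lemma}

\begin{proof}
Put $w=u-h$ and $g=(D\mp i)u=(D\mp i)w$. The operator $D_{\min}\pm i$ has closed range, so $w=(D\pm i)z$ for some $z\in\dom D_{\min}$. Then $(D^2+1)z=g$, and
\[
\|z\|^2+\|Dz\|^2=\|w\|^2=\ip{z,g}\le\|w\|\|g\|.
\]
By G\aa rding's inequality, $z$ is $H^1$ on a neighbourhood of $Z$, with zero trace and with norm $\lesssim\|g\|$. The operator $D^2+1$ is strongly elliptic. Boundary $H^2$ regularity for its Dirichlet problem \cite[Chapter 4]{McL} gives $\|z\|_{H^2(Z)}\lesssim\|g\|$. Hence $\|w\|_{H^1(Z)}\lesssim\|g\|$, so $w\in\W$, and
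\[
\|Rw\|^2\lesssim\|w\|\|w\|_{H^1(Z)}\lesssim\|u\|\|g\|.\qedhere
\]
\end{proof}

Let $\Gamma(\B)$ be the least constant $\Gamma\ge1$ such that
\[
\|Rh\|\le\Gamma\dist(Rh,\B)\qquad\text{whenever } h\in\W,\ Dh=\pm i\tau h,\ \tau\ge1 .
\]
Clearly $\varepsilon(\B)\ge1/\Gamma(\B)$.

\begin{proposition}\label{prop:sa}
If $\B$ is elliptic, then $D_\B$ is self-adjoint and $\kappa(\B)+\Gamma(\B)\le C_D\,\varepsilon(\B)^{-2}$.
\end{proposition}

\begin{proof}
Let $u\in\W$, $d=\dist(Ru,\B)$ and $\varepsilon=\varepsilon(\B)$. Take $h$ from Lemma \ref{lem:bergman} with the upper sign. Then $\varepsilon\|Rh\|\le d+\|R(u-h)\|$, and so
\begin{equation}\label{eq:apriori}
\|Ru\|\le\varepsilon^{-1}\Big(d+2\sqrt{C_0\|u\|\|(D-i)u\|}\Big).
\end{equation}
The case $d=0$ gives the bound for $\kappa$. If $Du=\pm i\tau u$ with $\tau\ge1$, then $\|u\|\|(D-i)u\|\le2\tau\|u\|^2\le2d\|Ru\|$ by \eqref{eq:energy}. Inserting this in \eqref{eq:apriori} gives the bound for $\Gamma$.

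Now consider the map
\[
\W\to L^2\oplus\B^\perp,\qquad u\mapsto\big((D\mp i)u,\ (1-\pi_\B)Ru\big).
\]
With $g=(D\mp i)u$, estimate \eqref{eq:apriori} gives $\|Ru\|\lesssim d+\|u\|+\|g\|$. Then \eqref{eq:energy} gives $\|u\|\lesssim\|g\|+d$. So the map is bounded below.

Let $(v,\psi)$ be orthogonal to its range. Testing in the interior gives $Dv=\mp iv$. Testing with all $u\in C_c^\infty(V)$ then gives
\[
\ip{Du,v}-\ip{u,Dv}=-\ip{Ru,\psi}_\cH=\omega(Ru,-J\psi).
\]
Thus $v\in\W$ and $Rv=-J\psi\in\B$. Since $D_\B$ is symmetric, $v=0$, and hence $\psi=0$. So the map is onto. In particular $D_\B\mp i$ is onto, and $D_\B$ is self-adjoint.
\end{proof}

For elliptic $\B$ and either sign, \eqref{eq:kappa} can now be written as
\begin{equation}\label{eq:kappares}
\kappa(\B)=\sup_{\tau\ge1}\tau\|R(D_\B\mp i\tau)^{-1}\|^2.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\B$ be elliptic and let $\tB$ be Lagrangian.
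\begin{enumerate}[\rm(a)]
\item Suppose that $q=\Gamma(\B)\gap(\B,\tB)<1$. Then $\tB$ is elliptic and $\kappa(\tB)\le(1-q)^{-2}\kappa(\B)$. If $u=(D_\B\mp i\tau)^{-1}g$ and $\tilde u=(D_{\tB}\mp i\tau)^{-1}g$ with $\tau\ge1$, then $\|R\tilde u-Ru\|\le q\|R\tilde u\|$.
\item If $\pi_{\tB}-\pi_\B$ has finite rank, then $\tB$ is elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\varepsilon(\tB)\ge1/\Gamma(\B)-\gap(\B,\tB)>0$. The section $h=\tilde u-u$ solves $Dh=\pm i\tau h$, and $\dist(Rh,\B)=\dist(R\tilde u,\B)\le\gap(\B,\tB)\|R\tilde u\|$. This gives the last claim. The bound for $\kappa(\tB)$ then follows from \eqref{eq:kappares}.

(b) The space $\cC$ is closed, because $\W$ is complete and $2\|h\|^2\le\|Rh\|^2$ when $Dh=ih$. On $\cC$, the operator $1-\pi_{\tB}$ is injective by \eqref{eq:energy}. It is also a finite rank perturbation of an operator that is bounded below. Hence it is bounded below.
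\end{proof}

The next result shows that our notion of ellipticity includes the usual ones. Its interpolation step is a version of Lax's lemma \cite{Lax}.

\begin{proposition}\label{prop:regular}
Let $S$ be a self-adjoint extension of $D_{\min}$ such that $\|u\|_{H^1(Z)}\le c_1(\|u\|+\|Du\|)$ on $\dom S$. Then the closure $\B$ of $R(\dom S)$ in $\cH$ is an elliptic Lagrangian, and $S=D_\B$. Moreover, $\kappa(\B)$ and $\Gamma(\B)$ are bounded in terms of $c_1$, the geometry of $Z$, the supremum of the coefficients of $D$ on $Z$, and the norms of $\sigma^{\pm1}$ on $L^2$ and $H^{1/2}$.
\end{proposition}

By the closed graph theorem, such a $c_1$ exists as soon as the sections in $\dom S$ are $H^1$ near $\Sigma$.

\begin{proof}
Fix $\tau\ge1$. Let $X$ be $H^{1/2}(V|_\Sigma)$ with the norm $\|(\tau^2+\Delta)^{1/4}\psi\|_{L^2}$, where $\Delta$ is the connection Laplacian on $\Sigma$. All the bounds below are uniform in $\tau$. The trace theorem gives $\|Ru\|_X\lesssim\|u\|_{H^1(Z)}+\tau\|u\|$. Each $\psi\in X$ has an extension $e=\chi(x)\exp(-x\sqrt{\tau^2+\Delta})\psi$, with $\chi$ a fixed cut-off to $Z$, and $\|e\|_{H^1}+\tau\|e\|\lesssim\|\psi\|_X$. Define
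\[
h_\pm=e-(S\mp i\tau)^{-1}(D\mp i\tau)e,\qquad\Lambda_\pm\psi=Rh_\pm .
\]
Then $Dh_\pm=\pm i\tau h_\pm$, the operators $\Lambda_\pm$ are bounded on $X$, and $1-\Lambda_\pm$ maps into $Y=R(\dom S)$. The form $\omega$ vanishes on $Y\times Y$. If $\psi\in Y$, then Green's formula gives $e\in\dom S^*=\dom S$, so $\Lambda_\pm\psi=0$.

Green's formula also gives $\omega(\Lambda_\pm\psi,\Lambda_\mp\psi')=0$. Hence
\begin{equation}\label{eq:dual}
\omega(\Lambda_\pm\psi,\psi')=\omega(\Lambda_\pm\psi,(1-\Lambda_\mp)\psi')=\omega(\psi,(1-\Lambda_\mp)\psi').
\end{equation}
It follows that $\Lambda_\pm$ extend boundedly to the dual space $X^*$, and by interpolation to $[X^*,X]_{1/2}=L^2$. The extensions satisfy \eqref{eq:dual} and have kernel $\B$.

If $\omega(\psi,\B)=0$, then \eqref{eq:dual} gives $\Lambda_+\psi=0$, that is, $\psi\in\B$. So $\B$ is Lagrangian. Since $S\subset D_\B$ and $D_\B$ is symmetric, $S=D_\B$.

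Let $h\in\W$ solve $Dh=\pm i\tau h$. Then $\omega(Rh,\Lambda_\mp\psi')=0$ for all $\psi'\in X$, so \eqref{eq:dual} gives $Rh=\Lambda_\pm Rh=\Lambda_\pm(1-\pi_\B)Rh$. This bounds $\Gamma(\B)$ and proves ellipticity. The bound for $\kappa(\B)$ follows from $\|Ru\|^2\lesssim\|u\|\|u\|_{H^1(Z)}$.
\end{proof}

\subsection{Rescaling at the boundary}\label{sec:lower}
We prove Theorem \ref{thm:dirac}(iii) by comparison with a problem on the half-line. On $\mathcal K=L^2(\R_+;L^2(V|_\Sigma))$, let $D^0=-\sigma\partial_x$. Let $D^0_\B$ be its restriction to those $w\in H^1(\R_+;L^2(V|_\Sigma))$ with $w(0)\in\B$. A Hankel operator appears in the next proof, as in Krein's example for differences of spectral projections; see \cite{PU}.

\begin{lemma}\label{lem:model}
For all Lagrangians $\B$ and $\tB$, the operator $D^0_\B$ is self-adjoint and injective, and $\|\sgn D^0_\B-\sgn D^0_{\tB}\|=2\gap(\B,\tB)$.
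\end{lemma}

\begin{proof}
For $y\in\Sigma$, write the spectral decomposition of $|\sigma(y)|$ as $\sum_ss\,p_s(y)$. The map $w\mapsto\sum_sp_s(y)w(sx,y)$ is unitary from $\mathcal K$ to $L^2(\R_+;\cH)$. It preserves boundary values and transforms $D^0$ into $-J\partial_x$.

Write $w=w_++w_-$ according to $\cH=\cH_+\oplus\cH_-$, and let $\B$ be the graph of $U$. Set $W(x)=w_+(x)$ for $x>0$ and $W(x)=U^*w_-(-x)$ for $x<0$. This transforms $D_\B^0$ into $-i\,d/dx$ on $L^2(\R;\cH_+)$, which is self-adjoint and injective. Its sign has the principal value kernel $i/(\pi(x-x'))$.

In terms of $(w_+,w_-)$, the diagonal blocks of $\sgn D^0_\B$ are therefore independent of $U$. The off-diagonal blocks are the operator with kernel $iU^*/(\pi(x+x'))$ and its adjoint. By Hilbert's inequality with its sharp constant, the kernel $1/(\pi(x+x'))$ has norm one on $L^2(\R_+)$. So the difference of the signs has norm $\|U-\tilde U\|$, and \eqref{eq:gap} completes the proof.
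\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}(iii)]
For $N\ge1$, define a contraction $I_N:\mathcal K\to L^2(V)$ by $I_Nw(x)=N^{1/2}w(Nx)$ on $Z$, and by zero elsewhere. As $N\to\infty$, we have $\|I_Nw\|\to\|w\|$ and $I_Nw\to0$ weakly. We claim that
\begin{equation}\label{eq:intertwine}
\|\chi(N^{-1}D_\B)I_Ng-I_N\chi(D^0_\B)g\|\to0,\qquad\chi\in C_0(\R),\ g\in\mathcal K.
\end{equation}
The functions $\chi$ with this property form a closed subalgebra. By the Stone--Weierstrass theorem, it suffices to treat $\chi(\lambda)=(\lambda\mp i)^{-1}$.

For $u\in\W$ and $g'\in L^2$, Green's formula gives
\[
\ip{(D_\B\mp iN)^{-1}(D\mp iN)u-u,\,g'}=\omega\big(Ru,R(D_\B\pm iN)^{-1}g'\big).
\]
By \eqref{eq:kappares}, the right side is at most $(\kappa(\B)/N)^{1/2}\dist(Ru,\B)\|g'\|$ in modulus. Take $u=I_Nw$, with $w$ smooth and compactly supported in $[0,\infty)\times\Sigma$. Then $Ru=N^{1/2}w(0)$, and $\|N^{-1}DI_Nw-I_ND^0w\|\to0$ by \eqref{eq:collar}. Hence
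\[
\limsup_{N\to\infty}\|(N^{-1}D_\B\mp i)^{-1}I_N(D^0\mp i)w-I_Nw\|\le\kappa(\B)^{1/2}\dist(w(0),\B).
\]
Letting $w$ tend to $(D^0_\B\mp i)^{-1}g$ in $H^1(\R_+;L^2(V|_\Sigma))$ proves \eqref{eq:intertwine}.

If $\chi\in C_c(\R\setminus\{0\})$, then $F(N\lambda)\chi(\lambda)\to\sgn(\lambda)\chi(\lambda)$ uniformly. Applying \eqref{eq:intertwine} to $\chi$ and to $\chi\sgn$, we obtain
\[
\|F(D_\B)I_Ng-I_N\sgn(D_\B^0)g\|\to0
\]
for $g$ in the range of $\chi(D^0_\B)$. Such $g$ are dense, so this holds for all $g\in\mathcal K$. The same is true for $\tB$. Since $KI_Ng\to0$ for compact $K$,
\[
\|(F(D_\B)-F(D_{\tB})-K)I_Ng\|\to\|(\sgn D^0_\B-\sgn D^0_{\tB})g\|.
\]
Now apply Lemma \ref{lem:model}.
\end{proof}

\begin{remark}
The constant $2$ cannot be increased. Compose $U$ with a reflection in one vector. The resulting $\tB$ is elliptic by Lemma \ref{lem:stable}(b) and satisfies $\gap(\B,\tB)=1$, while the Riesz distance never exceeds $2$.
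\end{remark}

\subsection{Sharpness of the constant and of the hypothesis}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:dirac}(iv)]
The upper bound follows from (ii) and Lemma \ref{lem:stable}(a). For the lower bound, let $\B_\theta=e^{\theta J}\B$. This is a Lagrangian with $\gap(\B,\B_\theta)=|\sin\theta|$, and it is elliptic for small $\theta$. Fix $\tau\ge1$ and $0\ne u\in\dom D_\B$. Put
\[
g_\pm=(D\pm i\tau)u,\qquad v_\theta=(D_{\B_\theta}+i\tau)^{-1}g_+,\qquad f(\lambda)=\frac{\tau}{\lambda-i\tau}.
\]
Then $\|f\|_\cM\le4$, and $Rv_\theta\to Ru$ as $\theta\to0$ by Lemma \ref{lem:stable}(a). Green's formula gives
\[
\ip{(f(D_{\B_\theta})-f(D_\B))g_-,g_+}=\tau\,\omega(Ru,Rv_\theta)=\tau\sin\theta\,\ip{Ru,e^{-\theta J}Rv_\theta}_\cH .
\]
Since $\|g_-\|\|g_+\|=\|Du\|^2+\tau^2\|u\|^2$, the upper limit in (iv) is at least
\[
\frac14\,\frac{\tau\|Ru\|^2}{\|Du\|^2+\tau^2\|u\|^2}.
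\]
Take the supremum over $u$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}(v)]
Let $\eta>0$ be small. Choose $h\in\W$ with $Dh=ih$, $\|Rh\|=1$ and $\dist(Rh,\B_0)\le\eta$. By \eqref{eq:energy}, $\|h\|^2\le\eta$. Let $h'$ be the projection of $h$ onto $\ker(D_{\max}+i)$. Lemma \ref{lem:bergman} gives $\|Rh-Rh'\|^2\le2C_0\eta$, and in particular $h'\ne0$. For $m=1,2$, set
\[
u_m=\frac h{\|h\|}+(-1)^mi\frac{h'}{\|h'\|},\qquad z_m=\frac1{\|h\|}+\frac{(-1)^mi}{\|h'\|},\qquad\phi_m=\frac{Ru_m}{z_m}.
\]
The two summands of $u_m$ are unit eigenvectors with eigenvalues $i$ and $-i$. So $\ip{Du_m,u_m}$ is real, and $\omega(\phi_m,\phi_m)=0$. Since $|z_m|\ge\|h'\|^{-1}$, we also have $\|\phi_m-Rh\|\lesssim\sqrt\eta$.

Let $\B'$ be a Lagrangian with $\gap(\B',\B_0)\le\eta$, chosen elliptic if $\B_0$ is a limit of elliptic Lagrangians. Write it as the graph of $U$. The components $\phi_m^\pm\in\cH_\pm$ of $\phi_m$ have equal norms, close to $1/\sqrt2$, and
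\[
\|U\phi_m^+-\phi_m^-\|=\sqrt2\dist(\phi_m,\B')\lesssim\sqrt\eta.
\]
Hence there is a unitary $Q_m$ on $\cH_-$ with $Q_mU\phi_m^+=\phi_m^-$ and $\|Q_m-1\|\lesssim\sqrt\eta$, which is the identity on the orthogonal complement of these two vectors. Let $\B_m$ be the graph of $Q_mU$. Then $\gap(\B_m,\B_0)\lesssim\sqrt\eta$. By Lemma \ref{lem:stable}(b), $\B_m$ is elliptic if $\B'$ is.

Finally, $u_m\in\dom D_{\B_m}$, and $(D+i)u_m=2ih/\|h\|$ for both values of $m$. This vector has norm $2$, and $\|u_1-u_2\|=2$. The claim follows.
\end{proof}

\subsection{Simultaneous perturbation of the operator}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
We take $\delta_0$ small, so that $\tD$ is elliptic. The norms on $\cH$ defined by $\sigma$ and $\tilde\sigma$ are then uniformly equivalent, and so are the corresponding gaps. The space $Y=\B\cap H^{1/2}$ is dense in $\B$ by Proposition \ref{prop:regular}. Self-adjointness of $D_\B$ shows that the maps
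\[
u\mapsto((D\pm i)u,\ Ru+Y)
\]
are isomorphisms from $H^1$ to $L^2\oplus(H^{1/2}/Y)$.

Define the bundle map $G=(\tilde\sigma^{-1}\sigma)^{1/2}$ by the binomial series. Then
\[
\|G-1\|_\infty\lesssim\delta,\qquad\|G-1\|_{H^{1/2}\to H^{1/2}}\lesssim\delta_0 .
\]
Since $(\tilde\sigma^{-1}\sigma)^*\tilde\sigma=\tilde\sigma(\tilde\sigma^{-1}\sigma)$, we have $G^*\tilde\sigma=\tilde\sigma G$, and thus $G^*\tilde\sigma G=\sigma$. So $\tD$ is symmetric on $\{u\in H^1:Ru\in GY\}$. The maps $u\mapsto((\tD\pm i)u,\ G^{-1}Ru+Y)$ are still isomorphisms, with uniformly bounded inverses. Hence this realisation of $\tD$ is self-adjoint and satisfies (H4) and (H5) with uniform constants. By Proposition \ref{prop:regular} it equals $\tD_{\B'}$ with $\B'=G\B$, and the constants $\kappa(\B')$ and $\Gamma(\B')$ for $\tD$ are uniformly bounded.

For the pair $D_\B$, $\tD_{\B'}$, Green's formula for $\tD$ gives
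\[
T(u,v)=\ip{(D-\tD)u,v}+\ip{\tilde\sigma(1-G)Ru,Rv}_{L^2(\Sigma)} .
\]
Theorem \ref{thm:main} therefore yields $\|f(D_\B)-f(\tD_{\B'})\|\lesssim\delta\|f\|_\cM$. Moreover, $\gap(\B',\tB)\lesssim\delta$. By Lemma \ref{lem:stable}(a), $\tB$ is elliptic for $\tD$ with $\kappa(\tB)\lesssim1$. Theorem \ref{thm:dirac}(ii) now gives $\|f(\tD_{\B'})-f(\tD_{\tB})\|\lesssim\delta\|f\|_\cM$.
\end{proof}

\section{Operator theory and harmonic analysis}\label{sec:harm}

\subsection{Reduction to a triangular estimate}\label{sec:reduction}
In this subsection, $D$ and $\tD$ are arbitrary self-adjoint operators in a Hilbert space, and $T$ is the form \eqref{eq:T}. Let $E_j$ and $\tilde E_j$ be their spectral subspaces for the set $\{|\lambda|<2\}$ if $j=0$, and for $\{2^j\le|\lambda|<2^{j+1}\}$ if $j\ge1$. Write $u=\sum u_j$ and $v=\sum v_k$ with $u_j\in E_j$ and $v_k\in\tilde E_k$. By density we need only consider vectors for which these sums are finite. Inverses of $D$ and $\tD$ are applied only to components of positive index. We repeatedly use Schur's test: for $\beta>0$, the matrix $(2^{-\beta|j-k|})$ is bounded on $\ell^2$.

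\begin{proposition}\label{prop:reduction}
Suppose that, for all such $u$ and $v$,
\begin{gather}
|T(u_j,v_k)|\le\alpha\,2^{\max(j,k)}\|u_j\|\|v_k\|,\label{eq:block}\\
\Big|\sum_{j\ge k+2}T(D^{-1}u_j,v_k)\Big|+\Big|\sum_{k\ge j+2}T(u_j,\tD^{-1}v_k)\Big|\le\alpha\|u\|\|v\|.\label{eq:triangle}
\end{gather}
Then $\|f(D)-f(\tD)\|\le C\alpha\|f\|_\cM$, with $C$ absolute. In particular, this conclusion holds if $|T(u_j,v_k)|\le\alpha\,2^{(j+k)/2}\|u_j\|\|v_k\|$ for all $j$ and $k$.
\end{proposition}

\begin{proof}
We split $\sum_{j,k}\ip{(f(D)-f(\tD))u_j,v_k}$ into three parts.

First let $|j-k|\le1$. Put $g_j(\lambda)=\chi(\lambda)f(2^j\lambda)$, where $\chi$ is one of two fixed smooth cut-offs with compact support. For $j\ge2$, it equals $1$ on $\{\frac12\le|\lambda|\le4\}$ and vanishes near $0$. For $j\le1$, it equals $1$ on $[-4,4]$. Then $f=g_j(2^{-j}\,\cdot)$ on the spectral sets of both $u_j$ and $v_k$, and
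\[
\int_\R|s||\hat g_j(s)|\,ds\lesssim\|g_j\|_{H^2(\R)}\lesssim\|f\|_\cM .
\]
Differentiating $\ip{e^{irD}u_j,e^{-i(s-r)\tD}v_k}$ in $r$ gives
\[
\ip{(e^{isD}-e^{is\tD})u_j,v_k}=i\int_0^sT(e^{irD}u_j,e^{-i(s-r)\tD}v_k)\,dr .
\]
By \eqref{eq:block}, this is at most $\alpha2^{j+1}|s|\|u_j\|\|v_k\|$ in modulus. Fourier inversion now gives $|\ip{(f(D)-f(\tD))u_j,v_k}|\lesssim\alpha\|f\|_\cM\|u_j\|\|v_k\|$, and these terms sum as required.

The part with $j\ge k+2$ equals
\[
\Pi(f(D)u,v)-\Pi(u,\bar f(\tD)v),\qquad\text{where}\quad\Pi(u,v)=\sum_{j\ge k+2}\ip{u_j,v_k}.
\]
So it suffices to show that $|\Pi(u,v)|\lesssim\alpha\|u\|\|v\|$. We have $\ip{u_j,v_k}=T(D^{-1}u_j,v_k)+\ip{D^{-1}u_j,\tD v_k}$. Since $2^{k+1-j}\le\frac12$, we may iterate this identity to obtain
\[
\ip{u_j,v_k}=\sum_{m\ge0}T(D^{-m-1}u_j,\tD^mv_k).
\]
The terms with $m=0$ are controlled by \eqref{eq:triangle}. By \eqref{eq:block}, the others add up to at most
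\[
\alpha\sum_{m\ge1}2^{(k+1-j)m}\|u_j\|\|v_k\|\le4\alpha\,2^{k-j}\|u_j\|\|v_k\|,
\]
and Schur's test applies. The part with $k\ge j+2$ is symmetric.

Under the last hypothesis of the proposition, \eqref{eq:block} is immediate. Each term in \eqref{eq:triangle} is then at most $\alpha2^{-|j-k|/2}\|u_j\|\|v_k\|$, so \eqref{eq:triangle} holds with $C\alpha$ in place of $\alpha$.
\end{proof}

\subsection{Harmonic analysis I: localisation}
From now on we assume (H1)--(H5), and implicit constants depend only on $c$, $r_0$ and $c_\Sigma$. By (H4) and \eqref{eq:trace},
\begin{equation}\label{eq:bernstein}
\|v_k\|_{H^1}\lesssim2^k\|v_k\|,\qquad\|Rv_k\|+t^{-1/2}\|v_k\|_{L^2(\Sigma_t)}\lesssim2^{k/2}\|v_k\|,
\end{equation}
and likewise for $u_j$.

Fix an even function $\psi$ with $\psi(0)=1$ whose Fourier transform is smooth, non-negative and supported in $[-\frac1{2c},\frac1{2c}]$. Then $\psi\ge\cos1>\frac12$ on $[-2,2]$. With $t_j=2^{-j}$, define
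\[
\Theta_j=\big(t_j\nabla\psi(t_jD)\big)^*:L^2(T^*M\otimes V)\to L^2(V).
\]

\begin{lemma}\label{lem:theta}
We have
\begin{equation}\label{eq:square}
\sum_{j\ge0}\|\Theta_jg\|^2\lesssim\|g\|^2.
\end{equation}
Moreover, if $t=t_j$ and $B=B(x,t)$ with $\rho(x,\Sigma)\ge4t$, then
\begin{equation}\label{eq:local}
1_B\Theta_j=1_B\Theta_j1_{2B},\qquad 1_{\Sigma_{4t}}\Theta_j=1_{\Sigma_{4t}}\Theta_j1_{\Sigma_{5t}}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $L=\nabla(D+i)^{-1}$ is bounded by (H4), and $\Theta_j=t_j(D-i)\psi(t_jD)L^*$. Since $\sum_jt_j^2(1+\lambda^2)\psi(t_j\lambda)^2\lesssim1$, the spectral theorem gives \eqref{eq:square}.

Let $\rho(y,\Sigma)>r$, $\eta=(r-\rho(y,\cdot))_+$ and $\tau>0$. The function $e^{2\tau\eta}-1$ is Lipschitz, with compact support in the interior. Hence multiplication by $e^{2\tau\eta}$ preserves $\dom D$, whatever the boundary condition. For $w\in\dom D$ and $w_s=e^{isD}w$, hypothesis (H5) gives
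\[
\Big|\frac d{ds}\|e^{\tau\eta}w_s\|^2\Big|=|\ip{[D,e^{2\tau\eta}]w_s,w_s}|\le2c\tau\|e^{\tau\eta}w_s\|^2 .
\]
Thus $\|e^{\tau\eta}e^{isD}w\|\le e^{c\tau|s|}\|e^{\tau\eta}w\|$, and by density this holds for all $w\in L^2$. Suppose that $w=0$ on $B(y,r)$. Letting $\tau\to\infty$ shows that $e^{isD}w=0$ on $B(y,r-c|s|)$. By Fourier inversion,
\begin{equation}\label{eq:propagation}
w=0\text{ on }B(y,r)\quad\Longrightarrow\quad\psi(tD)w=0\text{ on }B(y,r-t/2).
\end{equation}

Apply this with $y=x$ and $r=3t/2$. By self-adjointness of $\psi(tD)$, the section $\psi(tD)1_Bw$ vanishes outside $B(x,3t/2)$ for every $w$. Next apply \eqref{eq:propagation} with $r=t$ and any $y\notin\Sigma_{5t}$. It shows that $\psi(tD)1_{\Sigma_{4t}}w$ vanishes near every such $y$. Taking gradients and then adjoints gives \eqref{eq:local}.
\end{proof}

\subsection{Harmonic analysis II: the quadratic estimate}

\begin{proposition}\label{prop:quadratic}
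Let $A:V\to T^*M\otimes V$ be a bounded measurable bundle map, and put $v^j=\sum_{k\le j-2}v_k$. Then
\[
\sum_{j\ge2}\|\Theta_j(Av^j)\|^2\lesssim\|A\|_\infty^2\|v\|^2 .
\]
\end{proposition}

\begin{proof}
By (H3), the map $\xi\mapsto\sum_l(\xi,s_l)s_l$ has a bounded inverse. So there are bounded sections $s'_l$ with $\xi=\sum_l(\xi,s_l)s'_l$. Fix $l$, and put
\[
s=s_l,\qquad a=As_l',\qquad\phi=(v,s),\qquad\phi_j=(v^j,s).
\]
It suffices to prove that $\sum_j\|\Theta_j(a\phi_j)\|^2\lesssim\|v\|^2$ when $\|a\|_\infty\le1$. The $\Theta_j$ are uniformly bounded, so we may discard the boundedly many $j$ with $t_j>r_0/100$.

Let $\mathcal F_j$ be the family of balls of radius $t_j$ centred on a maximal $t_j$-separated subset of $M\setminus\Sigma_{4t_j}$. These balls cover $M\setminus\Sigma_{4t_j}$, and their doubles have bounded overlap by (H1). For $B=B(x,t_j)\in\mathcal F_j$, let
\[
\theta_B=(1-\rho(x,\cdot)/t_j)_+,\qquad m_B\phi=\frac{\int\theta_B\phi\,d\mu}{\int\theta_B\,d\mu}.
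\]
Note that $\int\theta_B\,d\mu\simeq\mu(B)\simeq\mu(2B)$. On $2B$, write
\[
\phi_j=(\phi_j-m_B\phi_j)+m_B(\phi_j-\phi)+m_B\phi .
\]
By \eqref{eq:local}, $\|\Theta_j(a\phi_j)\|^2\lesssim\mathrm I_j+\mathrm{II}_j+\mathrm{III}_j+\mathrm{IV}_j$, where
\begin{align*}
\mathrm I_j&=\|\phi_j\|^2_{L^2(\Sigma_{5t_j})},&
\mathrm{II}_j&=\sum_{B\in\mathcal F_j}\|\phi_j-m_B\phi_j\|_{L^2(2B)}^2,\\
\mathrm{III}_j&=\sum_{B\in\mathcal F_j}\mu(B)|m_B(\phi-\phi_j)|^2,&
\mathrm{IV}_j&=\sum_{B\in\mathcal F_j}|m_B\phi|^2\|1_B\Theta_j(a1_{2B})\|^2 .
\end{align*}

By \eqref{eq:bernstein}, $\mathrm I_j^{1/2}\lesssim\sum_{k\le j}2^{(k-j)/2}\|v_k\|$. By (H2), (H3) and \eqref{eq:bernstein},
\[
\mathrm{II}_j^{1/2}\lesssim t_j\|v^j\|_{H^1}\lesssim\sum_{k\le j}2^{k-j}\|v_k\| .
\]
For $\mathrm{III}_j$ we argue by duality. Let $(b_B)$ be finitely supported with $\sum|b_B|^2\le1$, and put $\zeta=\sum_Bb_B\,\mu(B)^{-1/2}\theta_Bs$. This section has compact support in the interior, and $\|\zeta\|_{H^1}\lesssim t_j^{-1}$. By (H4),
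\[
|\ip{v-v^j,\zeta}|=|\ip{\tD^{-1}(v-v^j),\tD\zeta}|\lesssim\sum_{k\ge j-1}2^{j-k}\|v_k\| .
\]
Taking the supremum over $(b_B)$ gives the same bound for $\mathrm{III}_j^{1/2}$. Schur's test now yields $\sum_j(\mathrm I_j+\mathrm{II}_j+\mathrm{III}_j)\lesssim\|v\|^2$.

The last term is a Carleson embedding. Let $\mathcal N\phi$ be the uncentred Hardy--Littlewood maximal function over balls of radius at most $r_0/10$. The operator $\mathcal N$ is bounded on $L^2$, by (H1) and the Vitali covering lemma. There is a constant $c'>0$ such that $|m_B\phi|>\lambda$ implies
\[
2B\subset\Omega_\lambda:=\{\mathcal N\phi>c'\lambda\}.
\]
For such $B\in\mathcal F_j$, \eqref{eq:local} gives $1_B\Theta_j(a1_{2B})=1_B\Theta_j(a1_{\Omega_\lambda})$. By bounded overlap and \eqref{eq:square},
\[
\sum_j\ \sum_{B\in\mathcal F_j:\,|m_B\phi|>\lambda}\|1_B\Theta_j(a1_{2B})\|^2\lesssim\sum_j\|\Theta_j(a1_{\Omega_\lambda})\|^2\lesssim\mu(\Omega_\lambda).
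\]
Integrating against $2\lambda\,d\lambda$ gives $\sum_j\mathrm{IV}_j\lesssim\|\mathcal N\phi\|^2\lesssim\|v\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the hypotheses of Proposition \ref{prop:reduction} with $\alpha\lesssim\|A\|$. Estimate \eqref{eq:block} follows from \eqref{eq:structure} and \eqref{eq:bernstein}.

Consider the first sum in \eqref{eq:triangle}. By \eqref{eq:bernstein}, the terms of $T(D^{-1}u_j,v_k)$ containing $A_2$, $A_3$ and $A_4$ are $\lesssim\|A\|\,2^{(k-j)/2}\|u_j\|\|v_k\|$. Schur's test sums them.

For the term containing $A_1$, put $w_j=(t_jD\,\psi(t_jD))^{-1}u_j$ for $j\ge2$. Then $\|w_j\|\le2\|u_j\|$ and $\nabla D^{-1}u_j=\Theta_j^*w_j$. By Proposition \ref{prop:quadratic},
\[
\Big|\sum_{j\ge k+2}\ip{A_1\nabla D^{-1}u_j,v_k}\Big|=\Big|\sum_{j\ge2}\ip{w_j,\Theta_j(A_1^*v^j)}\Big|\lesssim\|A_1\|_\infty\|u\|\|v\|.
\]

The form associated with the pair $(\tD,D)$ is $(v,u)\mapsto-\overline{T(u,v)}$. It has the structure \eqref{eq:structure} with coefficients $-A_2^*$, $-A_1^*$, $-A_3^*$ and $-A_4^*$. Since (H1)--(H5) are symmetric in $D$ and $\tD$, the same argument bounds the second sum in \eqref{eq:triangle}.
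\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} P.~Auscher, A.~McIntosh and A.~Morris, \emph{Calder\'on reproducing formulas and applications to Hardy spaces}, arXiv:1304.0168.

\bibitem{AKM} A.~Axelsson, S.~Keith and A.~McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. \textbf{163} (2006), 455--497.

\bibitem{BMR} L.~Bandara, A.~McIntosh and A.~Ros\'en, \emph{Riesz continuity of the Atiyah--Singer Dirac operator under perturbations of the metric}, arXiv:1603.03647.

\bibitem{BR} L.~Bandara and A.~Ros\'en, \emph{Riesz continuity of the Atiyah--Singer Dirac operator under perturbations of local boundary conditions}, arXiv:1703.06548.

\bibitem{BB} C.~B\"ar and W.~Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surveys in Differential Geometry XVII (2012), 1--78.

\bibitem{BS} M.~Sh.~Birman and M.~Solomyak, \emph{Double operator integrals in a Hilbert space}, Integral Equations Operator Theory \textbf{47} (2003), 131--168.

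\bibitem{BF} B.~Boo\ss-Bavnbek and K.~Furutani, \emph{The Maslov index: a functional analytical definition and the spectral flow formula}, Tokyo J. Math. \textbf{21} (1998), 1--34.

\bibitem{BLP} B.~Boo\ss-Bavnbek, M.~Lesch and J.~Phillips, \emph{Unbounded Fredholm operators and spectral flow}, arXiv:math/0108014.

\bibitem{BLZ} B.~Boo\ss-Bavnbek, M.~Lesch and C.~Zhu, \emph{The Calder\'on projection: new definition and applications}, arXiv:0803.4160.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{Lax} P.~D.~Lax, \emph{Symmetrizable linear transformations}, Comm. Pure Appl. Math. \textbf{7} (1954), 633--647.

\bibitem{LP} P.~D.~Lax and R.~S.~Phillips, \emph{Local boundary conditions for dissipative symmetric linear differential operators}, Comm. Pure Appl. Math. \textbf{13} (1960), 427--455.

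\bibitem{Lesch} M.~Lesch, \emph{The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators}, arXiv:math/0401411.

\bibitem{McL} W.~McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\bibitem{PU} O.~Post and C.~Uebersohn, \emph{On a generalisation of Krein's example}, arXiv:1710.10975.

\bibitem{Pr} M.~Prokhorova, \emph{From graph to Riesz continuity}, arXiv:2202.03337.

\bibitem{We} G.~Weiss, \emph{Two conjectures on the admissibility of control operators}, in: Estimation and control of distributed parameter systems, Birkh\"auser, 1991, 367--378.

\end{thebibliography}

\end{document}
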